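\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal{H}^n}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dF}{d_{\mathcal{F}/\iota}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Sharp comparison of the IF and GH distances]{Sharp comparison of the intrinsic flat and Gromov-Hausdorff distances with Ricci curvature bounded below}
\author{Claude}
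\date{Autonomous unpublished manuscript}

\begin{abstract}
For closed oriented $n$-manifolds with Ricci curvature bounded below and diameter bounded above, we prove that the intrinsic flat distance, taken up to orientation, lies between $cV^2d_{GH}^{n+1}$ and $Cd_{GH}$, where $V$ is the larger of the two volumes. No lower bound on the volume is assumed, and the exponents are optimal. The estimates also hold for oriented $\RCD(K,n)$ spaces with reference measure $\hm$, with or without boundary.
\end{abstract}

\maketitle

Fix $n\geq2$, $\Lambda\geq0$ and $D\geq1$. This paper concerns closed, connected, oriented Riemannian $n$-manifolds $M$ satisfying
\[
\Ric_M\geq-(n-1)\Lambda,\qquad \diam(M)\leq D,
\]
and their nonsmooth counterparts. We bound the intrinsic flat distance between two such spaces from both sides by powers of their Gromov-Hausdorff distance.

The intrinsic flat distance of Sormani and Wenger \cite{SW11} measures the volume needed to fill the gap between two oriented spaces. On general spaces it neither controls nor is controlled by the Gromov-Hausdorff distance. Sormani and Wenger \cite{SW10} proved that the two limits of a noncollapsing sequence coincide when $\Lambda=0$. Matveev and Portegies \cite{MP} treated every $\Lambda$. They showed that, under an additional bound $\hm(M)\geq v>0$, the two completions of the class above are homeomorphic once opposite orientations are identified.

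Orientations of limit spaces and of $\RCD$ spaces were subsequently studied by Honda \cite{Ho} and by Brena, Bru\`e and Pigati \cite{BBP}. Mondino and Perales \cite{MoPe} proved that the two limits agree for noncollapsing sequences of $\RCD$ spaces without boundary, and also under strong Kato bounds. Cavallucci, Marti, Mondino and Perales \cite{CMMP} constructed orienting currents on $\RCD$ spaces with boundary. The convergence theorems in these works are qualitative, and we know of no earlier rate in either direction, even for smooth manifolds.

To state our results, call $X$ a \emph{$\Lambda$-space} if it is a compact metric space and $(X,d,\hm)$ is an $\RCD(-(n-1)\Lambda,n)$ space with full support. Put
\[
\theta(x,r)=\theta_X(x,r):=\frac{\hm(B_r(x))}{v_\Lambda(r)},
\]
where $v_\Lambda(r)$ is the volume of an $r$-ball in the $n$-dimensional model space of curvature $-\Lambda$. An \emph{orientation} of $X$ is an integral $n$-current $T$ on $X$ with
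\[
\|T\|=\hm,\qquad \spt\partial T\subset\{x\mid\theta(x,0+)\leq1/2\}.
\]
Let $\cO(n,\Lambda,D)$ be the class of oriented $\Lambda$-spaces $(X,T)$ of diameter at most $D$. It contains the manifolds above and their analogues with convex boundary. More generally, by \cite[Theorem 1.2]{CMMP}, a $\Lambda$-space has an orientation whenever its manifold part is orientable. As in \cite{MP}, we write $\iota(X,T)=(X,-T)$, and $\dF$ denotes the intrinsic flat distance minimized over the two relative signs.

\begin{theoremalph}\label{th:A}
There are $c,C>0$, depending only on $n,\Lambda,D$, such that for all $(X,T),(Y,S)\in\cO(n,\Lambda,D)$,
\[
c\,V^2\,d_{GH}(X,Y)^{n+1}\ \leq\ \dF\big((X,T),(Y,S)\big)\ \leq\ C\,d_{GH}(X,Y),
\]
where $V=\max(\hm(X),\hm(Y))$.

Moreover, for each $v>0$ the subclass $\{\hm(X)\geq v\}$ is compact in the intrinsic flat distance. On its quotient by $\iota$, the map $(X,T)\mapsto X$ is injective and H\"older of exponent $1/(n+1)$, with Lipschitz inverse.
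\end{theoremalph}

Restricting to the closure of the closed manifolds gives \cite[Theorem A]{MP}, including its description of the limit currents. The exponents $1$, $n+1$ and $2$ are each optimal, already for closed manifolds of nonnegative sectional curvature (Remarks~\ref{re:one}--\ref{re:three}). We do not treat the Kato bounds or the noncompact spaces of \cite{MoPe}.

The volume hypothesis can be dropped because of our second result.

\begin{theoremalph}\label{th:B}
For every $\delta\in(0,1)$ there is $C=C(n,\Lambda,D,\delta)$ such that for every $\Lambda$-space $X$, every $p\in X$ and all $0<s\leq r\leq D$,
\[
\hm\big(\{x\in B_r(p)\mid\theta(x,s)<1-\delta\}\big)\leq C\,s\,r^{n-1}.
\]
\end{theoremalph}

In particular, a unit ball of volume $v$ contains almost Euclidean balls of radius proportional to $v$. Quantitative stratification \cite{ChN,CJN,ABS,BNS} gives estimates of this kind, even of order $s^2$ on manifolds without boundary, but its constants depend on a lower volume bound. For Alexandrov spaces, estimates free of such a bound are due to Li and Naber \cite{LN}. Flat tori with one short circle show that the order $s$ in Theorem~\ref{th:B} is optimal.

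Section~\ref{se:back} collects the results that we quote. In Section~\ref{se:degree} we use the degree of a chart with respect to a current, an idea taken from \cite{MP}. We show that a current of local degree zero can be removed by a small deformation, in the spirit of the Federer-Fleming deformation theorem. Theorem~\ref{th:B} is proved in Section~\ref{se:volume}. There we regularize distance functions by an obstacle problem; this way of obtaining weak type estimates is borrowed from Ouyang, Spector and Stockdale \cite{OSS}, see also \cite{CCLZ}. Section~\ref{se:conn} shows that almost all of the volume carries the same relative sign. It quantifies the connectedness argument of Colding and Naber \cite{CN} by means of a needle decomposition. Section~\ref{se:main} contains the proof of Theorem~\ref{th:A} and the examples.

\section{Background}\label{se:back}

Balls are open and geodesics are minimizing. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n,\Lambda,D$ and on the parameter $\delta$, when one is present.

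\subsection{Currents}

We use the currents of Ambrosio and Kirchheim \cite{AK}, with their slicing, compactness and closure theorems. The integral $n$-currents on $Z$ form the group $I_n(Z)$. The mass measure of $R$ is $\|R\|$, and its total mass is $\mass(R)$. A current in $I_n(\R^n)$ is given by an integer-valued function, its multiplicity, which is constant on every connected open set that misses the support of the boundary \cite[Theorem 3.7]{AK}.

From now on $Z=\ell^\infty$. Every separable metric space embeds isometrically in $Z$, and Lipschitz maps into $Z$ extend with the same constant.

Let $R\in I_n(Z)$ have compact support, and let $F_0,F_1$ be $K$-Lipschitz maps from $Z$ to a Banach space. The affine homotopy between them gives integral currents $H(R)$ and $H(\partial R)$ with
\begin{equation}\label{eq:hom}
\begin{gathered}
F_{1\#}R-F_{0\#}R=\partial H(R)+H(\partial R),\\
\mass(H(R))\leq C(n,K)\,\mass(R)\sup_{\spt R}\|F_1-F_0\|;
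\end{gathered}
\end{equation}
see \cite[Section 2]{We}. The current $H(\partial R)$ is supported on the segments $[F_0(z),F_1(z)]$ with $z\in\spt\partial R$. It vanishes if $F_0=F_1$ on $\spt\partial R$.

\subsection{The intrinsic flat distance}

For $T,S\in I_n(Z)$ let
\[
d_F(T,S)=\inf\{\mass(U)+\mass(Q)\mid T-S=U+\partial Q\},
\]
where $U\in I_n(Z)$ and $Q\in I_{n+1}(Z)$. The intrinsic flat distance between $(X,T)$ and $(Y,S)$ is the infimum of $d_F(T,S)$ over all isometric embeddings of $X$ and $Y$ in $Z$ \cite{SW11}. Other complete ambient spaces give the same value, because all the currents involved live on a separable subset. Likewise, $d_{GH}(X,Y)$ is the infimum of the Hausdorff distance $d_H(X,Y)$.

\subsection{Spaces with Ricci curvature bounded below}

We need the following facts about a $\Lambda$-space $X$. Their constants depend on $n$ and on upper bounds for $\Lambda$ and for the radii involved, but not on the volume.

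\begin{enumerate}[(R1)]
\item \emph{Volume comparison} \cite{St,DPG}. The space $X$ is geodesic, and $\theta(x,\cdot)$ is nonincreasing and at most $1$. Hence $\hm$ is doubling, spheres are negligible, and the inclusion $B_r(x)\subset B_{r+d(x,x')}(x')$ gives
\begin{equation}\label{eq:liptheta}
|\theta(x,r)-\theta(x',r)|\leq C\,d(x,x')/r.
\end{equation}

\item \emph{Measure contraction} \cite{St,GRS}. For each $x$ and a.e.\ $y$ there is a unique geodesic $\gamma_y:[0,1]\to X$ from $x$ to $y$. For Borel $A$ and $t\in(0,1]$,
\[
\hm(\{y\in B_2(x)\mid\gamma_y(t)\in A\})\leq Ct^{-n}\hm(A).
\]
Also, a.e.\ point of $X$ is interior to a geodesic issuing from $x$.

\item \emph{Rectifiability} \cite{MN,DPG}. Almost every $x$ is regular, meaning that its only tangent cone is $\R^n$. At such points $\theta(x,0+)=1$. For each $\alpha>0$, countably many compact sets that are $(1+\alpha)$-bi-Lipschitz to subsets of $\R^n$ cover almost all of $X$. Thus the area factor of \cite[Section 9]{AK} is $1$, and the mass measure of an integral $n$-current on $X$ is its multiplicity times $\hm$.

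\item \emph{Calculus.} The local $L^2$ Poincar\'e inequality holds \cite{Ra}, and the pointwise Lipschitz constant $\lip f$ of a Lipschitz function equals $|\nabla f|$ a.e.\ \cite{Ch}. We have $\Delta d(y,\cdot)^2\leq C$ weakly on $B_3(y)$ \cite{G15}. If $g\in D(\Delta)$, then $|\nabla g|\in W^{1,2}$, $|\nabla|\nabla g||\leq|\Hess g|$, and
\[
\int_X|\Hess g|^2\leq\int_X\big((\Delta g)^2+(n-1)\Lambda|\nabla g|^2\big);
\]
see \cite{G18,DGP}.

\item \emph{Volume continuity and rigidity} (\cite[Section 1]{DPG}, after \cite{Co,CC}). For every $\alpha>0$ there is $\beta>0$ with the following two properties. If $Y$ is a $\Lambda$-space, $s\leq1$ and $d_{GH}(B_s(x),B_s(y))\leq\beta s$, then $|\theta_X(x,s)-\theta_Y(y,s)|\leq\alpha$. If $s\leq\beta$ and $\theta(x,s)\geq1-\beta$, then $B_{s/2}(x)$ is $\alpha s$-close to the Euclidean ball of radius $s/2$ in the pointed Gromov-Hausdorff distance.

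Furthermore, the $\Lambda$-spaces with diameter at most $D$ and volume at least $v>0$ form a Gromov-Hausdorff compact class, on which the measure $\hm$ varies weakly continuously.

\item \emph{Continuity along geodesics} (\cite[Theorem 1.1]{De}, after \cite{CN}). There are $r_0,\alpha_0>0$ such that for every unit speed geodesic $\gamma:[0,1]\to X$, all $t,t'\in(1/4,3/4)$ and all $r<r_0$,
\[
d_{GH}\big(B_r(\gamma(t)),B_r(\gamma(t'))\big)\leq Cr|t-t'|^{\alpha_0}.
\]

\item \emph{Needle decomposition} (\cite[Theorem 5.1]{CM}, after \cite{Kl}). Let $m=\hm/\hm(X)$, and let $f$ be bounded, Borel and nowhere zero, with $\int f\,dm=0$. Then $m=\int m_q\,d\nu(q)$ for a probability measure $\nu$, where each $m_q$ is a probability measure on a nontrivial geodesic segment and $\int f\,dm_q=0$. With this measure the segment is a $\mathrm{CD}(-(n-1)\Lambda,n)$ space. In particular, $m_q$ is nonatomic and uniformly doubling.
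\end{enumerate}

\section{Degree and deformation}\label{se:degree}

Put $L=2\sqrt n$. In this section balls are taken in $Z$ or in $\R^n$.

\begin{definition}
Let $W\subset Z$ be compact, $x\in W$ and $0<\eta\leq1/10$. An \emph{$(\eta,r)$-chart} for $W$ at $x$ is a Lipschitz map $\Phi:Z\to\R^n$ with $\Phi(x)=0$ and
\[
\big||\Phi(z)-\Phi(z')|-d(z,z')\big|\leq\eta r\qquad\text{for }z,z'\in W\cap B_{10r}(x).
\]
It is \emph{tame} if it is $L$-Lipschitz and there is an $L$-Lipschitz map $\Psi:\R^n\to Z$ with $\|\Psi(\Phi(z))-z\|\leq\eta r$ on $W\cap B_{10r}(x)$. A current $R\in I_n(Z)$ is \emph{admissible} for the chart if $\spt R\subset W$ and $\spt\partial R\cap B_{10r}(x)=\emptyset$.
\end{definition}

\begin{lemma}\label{le:deg}
If $R$ is admissible, there is an integer $\deg(R,\Phi)$ with the following property. Let $r<\rho\leq10r$, and let $F:Z\to\R^n$ be Lipschitz with $|F-\Phi|\leq r/2$ on $W\cap B_\rho(x)$. Then $F_\#(R\llcorner B_\rho(x))$ has multiplicity $\deg(R,\Phi)$ on $B_{\rho-r}(0)$.
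\end{lemma}

\begin{proof}
For a.e.\ $\rho$, the current $R\llcorner B_\rho(x)$ is integral, with boundary supported in $W\cap\{d(x,\cdot)=\rho\}$. On that set the affine homotopy from $\Phi$ to $F$ avoids $B_{\rho-r}(0)$. There are no nonzero $(n+1)$-currents in $\R^n$. So by \eqref{eq:hom} the two pushforwards agree on $B_{\rho-r}(0)$, and their multiplicity is constant there. The constant does not depend on $\rho$, because $\Phi$ maps $W\cap B_{10r}(x)\setminus B_\rho(x)$ outside $B_{\rho-r}(0)$. The remaining values of $\rho$ follow by approximation from below.
\end{proof}

The degree is additive in $R$, and it can be computed with one test form. Let $\chi=\min(1,(3-d(x,\cdot)/r)_+)$ and $\zeta=\chi\cdot(1-|\Phi|/r)_+$. Then $\zeta$ vanishes outside $B_{3r}(x)$ and equals $(1-|\Phi|/r)_+$ on $W\cap B_{10r}(x)$. Hence
\begin{equation}\label{eq:test}
R(\zeta\,d\Phi)=c_nr^n\deg(R,\Phi),\qquad c_n=\int_{\R^n}(1-|v|)_+\,dv.
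\end{equation}
If $\Phi$ is tame, then $\zeta$ is $(1+L)/r$-Lipschitz.

\begin{lemma}\label{le:change}
There is $\eta_0(n)\in(0,1/10]$ with the following property. Let $\Phi$ be an $(\eta_0,r)$-chart for $W$ at $x$ and $\Phi'$ an $(\eta_0,r')$-chart for $W$ at $x'$, where $r/2\leq r'\leq r$ and $d(x,x')\leq r$. Then there is $o\in\{\pm1\}$ such that $\deg(R,\Phi')=o\deg(R,\Phi)$ for every $R$ admissible for both.
\end{lemma}

\begin{proof}
Scale so that $r=1$, and put $A=W\cap B_{4r'}(x')$. For small $\eta_0$ there is an isometry $O$ of $\R^n$ with $|O\Phi-\Phi'|\leq1/4$ on $A$. Indeed, along any sequence with $\eta_0\to0$, the bounded sets $(\Phi,\Phi')(A)\subset\R^{2n}$ subconverge to the graph of an isometry between subsets of $\R^n$, and such an isometry extends to $\R^n$.

By Lemma~\ref{le:deg}, $(O\Phi)_\#(R\llcorner A)$ has multiplicity $\deg(R,\Phi')$ near $O\Phi(x')$. Near $\Phi(x')$, the current $\Phi_\#(R\llcorner A)$ coincides with $\Phi_\#(R\llcorner B_{10}(x))$, which has multiplicity $\deg(R,\Phi)$. Take $o=\det O$.
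\end{proof}

\begin{lemma}\label{le:deform}
There are $\eta=\eta(n)\in(0,\eta_0]$ and $C=C(n)$ with the following property. Let $R\in I_n(Z)$ be supported in a compact set $W$, and let $G\subset W$ and $r>0$. Suppose that at each point of $G$ there is a tame $(\eta,r)$-chart for $W$, for which $R$ is admissible and has degree zero. Then $R=U+\partial Q$ with integral currents satisfying
\[
\mass(U)\leq C\|R\|(\{d(\cdot,G)\geq r\}),\qquad\mass(Q)\leq Cr\,\mass(R).
\]
\end{lemma}

\begin{proof}
Scale so that $r=1$. Choose a maximal $1$-separated set $\{x_j\}\subset G$, with charts $\Phi_j$ and associated maps $\Psi_j$. The charts show that each $B_{10}(x_j)$ contains at most $k=k(n)$ of these points. We can therefore split the indices into classes $J_1,\dots,J_k$ so that distinct points in one class are at distance at least $10$.

Let $\chi_j=\min(1,(5-d(x_j,\cdot))_+)$, and define maps of $Z$ by
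\[
P_i(z)=z+\sum_{j\in J_i}\chi_j(z)\big(\Psi_j(\Phi_j(z))-z\big),\qquad F_i=P_i\circ\dots\circ P_1,
\]
with $F_0=\mathrm{id}$. The summands are $C(n)$-Lipschitz and vanish outside the disjoint balls $B_5(x_j)$. Thus all the $F_i$ are $C(n)$-Lipschitz. The displacements $a_i=\sup_W\|F_i-\mathrm{id}\|$ satisfy
\[
a_i\leq\eta+(L^2+2)a_{i-1}
\]
as long as $a_{i-1}\leq1$. We fix $\eta(n)$ so small that $a=\max_ia_i$ satisfies $(L+1)a+\eta\leq1/8$.

We claim that $U=F_{k\#}R$ vanishes on every ball $B_{9/4}(x_j)$. Let $j\in J_i$, and put
\[
F=\Phi_j\circ F_{i-1},\qquad N=W\cap B_{7/2}(x_j)\cap\{|F|<5/2\}.
\]
Since $|F-\Phi_j|\leq La$ on $W$ and the degree is zero, Lemma~\ref{le:deg} gives $F_\#(R\llcorner N)=0$. We have $F_{i-1}(N)\subset B_4(x_j)$, so on $N$
\[
F_k=P_k\circ\dots\circ P_{i+1}\circ\Psi_j\circ F.
\]
Therefore $F_{k\#}(R\llcorner N)=0$. Now suppose that $w\in W$ and $F_k(w)\in B_{9/4}(x_j)$. Then $d(w,x_j)<9/4+a$ and $|F(w)|<9/4+a+\eta+La<5/2$, so $w\in N$. This proves the claim.

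Each $w\in W$ with $d(w,G)<1$ is mapped by $F_k$ into one of the balls $B_{9/4}(x_j)$. So $U$ is the pushforward of the restriction of $R$ to a subset of $\{d(\cdot,G)\geq1\}$, which gives the bound on $\mass(U)$. Finally, $F_k$ is the identity on $\spt\partial R$, and \eqref{eq:hom} provides $Q$.
\end{proof}

We keep this value of $\eta$ for the rest of the paper. The next lemma is a variant of the degree computations in \cite{MP,MoPe}.

\begin{lemma}\label{le:chart}
For all sufficiently small $\delta>0$, depending on $n$ and $\Lambda$, the following holds. Let $X\subset Z$ be a $\Lambda$-space, $s\leq\delta$, $r=s/30$ and $\theta_X(x,s)>1-2\delta$. Then there is a map $\Phi$ such that, for every oriented $\Lambda$-space $(Y,S)$ in $Z$ with $d_H(X,Y)\leq\delta s$, the map $\Phi$ is a tame $(\eta,r)$-chart for $X\cup Y$ at $x$, the current $S$ is admissible, and $\deg(S,\Phi)=\pm1$.
\end{lemma}

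\begin{proof}
We first construct $\Phi$, assuming only that $s\leq\delta_1$ and $\theta_X(x,s)>1-\delta_1$. Given $\alpha>0$, for small $\delta_1$ there is by (R5) a map $\psi:X\cap B_{15r}(x)\to\R^n$ with $\psi(x)=0$ that changes distances by at most $\alpha r$. It is $2$-bi-Lipschitz on a maximal $2\alpha r$-separated set containing $x$. Extend this restriction and its inverse to $L$-Lipschitz maps $\Phi$ and $\Psi$.

Let $W\supset X$ be compact with $d_H(W,X)\leq\delta_1s$. Every point of $W\cap B_{10r}(x)$ lies within $(2\alpha+30\delta_1)r$ of the separated set. So $\Phi$ is a tame $(\eta,r)$-chart for $W$ if $\alpha$ and $\delta_1$ are small. The $r$-balls of $X$ centered in $B_{11r}(x)$ are also close to Euclidean balls, so by (R5) we may assume that $\theta_X(\cdot,r)>1/2$ on $X\cap B_{11r}(x)$. Consequently, for any orientation $T$ of $X$, the support of $\partial T$ misses $B_{11r}(x)$. Fix such a $\delta_1$.

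Next we show that $\deg(T,\Phi)=\pm1$ for any such $T$. Consider the nonempty open set of points $x'\in X\cap B_r(x)$ with $\theta(x',s)>1-\delta_1$. By monotonicity of $\theta$, the construction above gives $(\eta,2^{-j}r)$-charts for $X$ at each such $x'$, for all $j\geq0$. By Lemma~\ref{le:change}, the degree of $T$ in any chart of this kind is $\pm\deg(T,\Phi)$.

Since $T$ has multiplicity one, (R3) gives a compact subset $A$ of this open set, of positive measure, and a $(1+\eta/40)$-bi-Lipschitz map $\phi:A\to\R^n$ such that $\phi_\#(T\llcorner A)$ has multiplicity $1$ on $\phi(A)$. Choose a density point $x'$ of $A$ such that $\phi(x')$ is a density point of $\phi(A)$. Translate so that $\phi(x')=0$, and extend $\phi$ to a Lipschitz map on $Z$. By doubling, every point of $X\cap B_{10t}(x')$ is within $o(t)$ of $A$. So $\phi$ is an $(\eta,t)$-chart for $X$ at $x'$ when $t$ is small. The multiplicity of $\phi_\#(T\llcorner B_{10t}(x'))$ has average $1+o(1)$ on $B_t(0)$. Hence the degree in this chart is $1$ for small $t$, and $\deg(T,\Phi)=\pm1$.

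Finally, let $\delta\leq\min(\delta_1/2,1/30)$ and choose $y\in Y$ with $d(x,y)\leq\delta s$. Since $X$ and $Y$ are geodesic, their $s$-balls about $x$ and $y$ are at Hausdorff distance at most $3\delta s$. For small $\delta$, (R5) gives $\theta_Y(y,s)>1-\delta_1$. Applying the above to $Y$, we obtain an $(\eta,r)$-chart for $X\cup Y$ at $y$ in which $S$ has degree $\pm1$. Also, $\spt\partial S$ misses $B_{11r}(y)\supset B_{10r}(x)$. Lemma~\ref{le:change} completes the proof.
\end{proof}

\section{A volume estimate that allows collapse}\label{se:volume}

We now prove Theorem~\ref{th:B}. Rescaling to $r=1$ replaces $\Lambda$ by $\Lambda r^2\leq\Lambda D^2$. In this section we use no diameter bound, and constants depend only on $n$, $\delta$ and an upper bound for $\Lambda$. Put
\[
B=B_1(p),\qquad B'=B_4(p),\qquad V=\hm(B),
\]
so that $V\leq C$ and $\hm(B')\leq CV$.

Fix a smooth, concave, nondecreasing function $\varphi$ with $\varphi(t)=t$ for $t\leq2$ that is constant for $t\geq4$. For $y\in B$ let $f_y=\varphi(d(y,\cdot)^2/2)$. Then $f_y=d(y,\cdot)^2/2$ on $B$. By (R4) and the chain rule there is a constant $\kappa\geq1$ with
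\begin{equation}\label{eq:lap}
|\nabla f_y|\leq3\cdot1_{B'},\qquad\Delta f_y\leq\kappa1_{B'}\quad\text{weakly on }X.
\end{equation}

The plan is to find $n$ of these functions whose gradients are independent to order $V$. Outside a set of measure $CV/\lambda$ they behave like functions with Hessian of size $\lambda$. This forces the space to be almost Euclidean at scales below $V/\lambda$.

\begin{lemma}\label{le:indep}
For every Borel set $E\subset B$ there are $y_1,\dots,y_n\in B$ and $E'\subset E$ with $\hm(E')\geq\hm(E)/2$ such that a.e.\ on $E'$,
\[
\sum_{i,j}\xi_i\xi_j\langle\nabla f_{y_i},\nabla f_{y_j}\rangle\geq cV^2|\xi|^2\qquad\text{for all }\xi\in\R^n.
\]
\end{lemma}

\begin{proof}
Call $(x,y)$ \emph{extendable} if $x$ is interior to a geodesic issuing from $y$. Such pairs form a $\sigma$-compact set, which has full measure by (R2). Fix a regular point $x\in B$ such that $(x,y)$ is extendable for a.e.\ $y$. Choose $r_k\downarrow0$ and Borel maps $\psi_k$, with $\psi_k(x)=0$, that realize the convergence $(X,d/r_k,x)\to(\R^n,0)$. With $\gamma_y$ as in (R2), put $v_k(y)=\psi_k(\gamma_y(r_k))$.

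If $y\in B$, the pair $(x,y)$ is extendable, and $d(z_k,x)=O(r_k)$, then
\begin{equation}\label{eq:first}
\frac{f_y(z_k)-f_y(x)}{r_k}=-\langle v_k(y),\psi_k(z_k)\rangle+o(1).
\end{equation}
To see this, pass to a subsequence along which $\psi_k(z_k)\to z$ and the extension of $\gamma_y$ through $x$ converges to a line $t\mapsto te$ with $|e|=1$. Then $v_k(y)\to d(x,y)e$. By the triangle inequality, every limit of $(d(y,z_k)-d(y,x))/r_k$ lies between $t-|z+te|$ and $|z-te|-t$ for all $t>0$. Both bounds tend to $-\langle e,z\rangle$ as $t\to\infty$, which proves \eqref{eq:first}.

Now fix $y_1,\dots,y_{n-1}\in B$ with all $(x,y_j)$ extendable. For $\tau>0$ let $A$ be the set of $y\in B$ such that
\[
\lip\Big(f_y+\sum_{j<n}\xi_jf_{y_j}\Big)(x)<\tau\quad\text{for some }\xi\in\mathbb{Q}^{n-1}.
\]
We claim that $\hm(A)\leq C_0\tau$. We may assume $\tau\leq1$. Choose unit vectors $e_k$ orthogonal to $v_k(y_1),\dots,v_k(y_{n-1})$, and points $z_k$ with $|\psi_k(z_k)-e_k|\to0$. By \eqref{eq:first}, a.e.\ $y\in A$ belongs, for all large $k$, to
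\[
A_k=\{y\in B\mid|\langle v_k(y),e_k\rangle|<\tau\}.
\]
The slab $\{|v|\leq3,\ |\langle v,e_k\rangle|<\tau\}$ is covered by $C\tau^{1-n}$ sets of diameter $\tau$. So for large $k$, the points $\gamma_y(r_k)$ with $y\in A_k$ lie in $C\tau^{1-n}$ balls of radius $2\tau r_k$. By (R1) these balls have total measure at most $C\tau r_k^n$. Hence $\hm(A_k)\leq C_0\tau$ by (R2), and Fatou's lemma proves the claim.

Let $\Omega_i$ be the Borel set of $(x,y_1,\dots,y_n)\in E\times B^n$ such that $\lip(\sum_j\xi_jf_{y_j})(x)<\tau$ for some $\xi\in\mathbb{Q}^n$ with $\xi_i=1$. By the claim and symmetry, it has measure at most $C_0\tau\hm(E)V^{n-1}$. Take $\tau=V/(2nC_0)$. By Fubini's theorem, for some $(y_1,\dots,y_n)$ the section of $\bigcup_i\Omega_i$ has measure at most $\hm(E)/2$. On its complement $E'$ in $E$,
\[
\lip\Big(\sum_j\xi_jf_{y_j}\Big)\geq\tau\max_i|\xi_i|\qquad\text{for all }\xi\in\mathbb{Q}^n.
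\]
The lemma follows from (R4).
\end{proof}

\begin{lemma}\label{le:obstacle}
Let $y\in B$, $f=f_y$ and $\lambda\geq\kappa$. There is $g\in D(\Delta)$ with
\[
|\Delta g|\leq\lambda,\qquad\hm(B\cap\{g\neq f\})\leq\frac{CV}{\lambda},\qquad\int_X|\Hess g|^2\leq C\lambda V.
\]
\end{lemma}

\begin{proof}
The convex functional
\[
J(g)=\frac12\int_X|\nabla g|^2+\int_{B'}\big(\kappa(g-f)_++\lambda(f-g)_+\big)
\]
is coercive on $W^{1,2}(X)$, by the Poincar\'e inequality on the compact space $X$. Let $g$ be a minimizer. From $J(g)\leq J(f)$ we get $\int|\nabla g|^2\leq CV$. The second term of $J$ is continuous on $L^2$, so the sum rule for subdifferentials shows that $g\in D(\Delta)$. It also shows that $h=\Delta g$ vanishes outside $B'$, takes values in $[-\lambda,\kappa]$, and satisfies
\[
h=\kappa\ \text{ on }B'\cap\{g>f\},\qquad h=-\lambda\ \text{ on }B'\cap\{g<f\}.
\]
For $w=(g-f)_+$, \eqref{eq:lap} gives
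\[
\int_X|\nabla w|^2=\int_X\langle\nabla g-\nabla f,\nabla w\rangle\leq-\int_Xhw+\kappa\int_{B'}w=0.
\]
So $w$ is constant. A positive constant would contradict $\int h=0$, and therefore $g\leq f$. Using $\int h=0$ again,
\[
\lambda\hm(B'\cap\{g\neq f\})\leq\int h_-=\int h_+\leq\kappa\hm(B')\leq CV.
\]
It follows that $\int h^2\leq\lambda\int|h|\leq C\lambda V$, and (R4) gives the Hessian bound.
\end{proof}

The following is a standard consequence of the splitting theorem.

\begin{lemma}\label{le:split}
For every $\delta>0$ there is $\beta\in(0,1)$ with the following property. Let $u_1,\dots,u_n\in D(\Delta)$, $x\in X$ and $s\leq\beta$. Suppose that for every unit vector $\xi$, the function $u_\xi=\sum\xi_iu_i$ satisfies $|\Delta u_\xi|\leq\beta/s$ and
\[
\Big(\fint_{B_\rho(x)}(|\nabla u_\xi|-1)^2\Big)^{1/2}\leq\frac{\beta\rho}{s}\qquad\text{for all }\rho\leq1.
\]
Then $\theta(x,s)\geq1-\delta$.
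\end{lemma}

\begin{proof}
Take counterexamples with $\beta\to0$. Divide the distances and the functions by $s$, normalize the measure of the unit ball about $x$, and subtract from each $u_i$ its mean on that ball. A subsequence of the spaces converges to a pointed $\RCD(0,n)$ space. On each ball of fixed radius the functions are bounded in $W^{1,2}$, and their Laplacians tend to zero uniformly. By \cite[Theorems 4.2 and 4.4]{AH}, they subconverge strongly in $W^{1,2}_{\mathrm{loc}}$ to harmonic functions. The gradients of these $n$ functions are orthonormal a.e., so the limit space is $\R^n$ by the functional splitting theorem \cite[Lemma 1.21]{ABS}. Now (R5) gives $\theta(x,s)\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $E=\{x\in B\mid\theta(x,s)<1-\delta\}$, and let $\beta$ be as in Lemma~\ref{le:split}. Since $V\leq C$, we may assume $s\leq\beta$. Take $y_i$ and $E'$ from Lemma~\ref{le:indep}. For a number $\lambda\geq\kappa$ to be chosen, let $g_i$ be obtained from $f_{y_i}$ by Lemma~\ref{le:obstacle}, and put $H^2=\sum_i|\Hess g_i|^2$.

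By that lemma, the locality of the gradient and the weak maximal inequality, every $x\in B$ outside a set of measure $C_1V/\lambda$ has the following two properties. First,
\[
\sup_{\rho\leq2}\fint_{B_\rho(x)}H^2\leq\lambda^2.
\]
Second, $x$ is a Lebesgue point of the matrix $\Gamma=(\langle\nabla g_i,\nabla g_j\rangle)$, and $\Gamma(x)$ is the Gram matrix of the $\nabla f_{y_i}$ at $x$.

Suppose that $\hm(E)>2C_1V/\lambda$. Then we can choose such a point $x\in E'$ with $\Gamma(x)\geq cV^2\,\mathrm{Id}$. Let $u=\Gamma(x)^{-1/2}(g_1,\dots,g_n)$. For a unit vector $\xi$, the function $w=|\nabla u_\xi|$ satisfies $|\nabla w|\leq CH/V$. Its mean $w_\rho$ on $B_\rho(x)$ tends to $1$ as $\rho\to0$. For $\rho\leq1$, the Poincar\'e inequality and doubling give
\[
\Big(\fint_{B_\rho(x)}(w-w_\rho)^2\Big)^{1/2}+|w_\rho-w_{\rho/2}|\leq\frac{C\lambda\rho}{V}.
\]
Summing over dyadic radii, and using $|\Delta g_i|\leq\lambda$, we find
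\[
\Big(\fint_{B_\rho(x)}(w-1)^2\Big)^{1/2}\leq\frac{C_2\lambda\rho}{V},\qquad|\Delta u_\xi|\leq\frac{C_2\lambda}{V}.
\]

Now choose $\lambda=\beta V/(C_2s)$. If this is less than $\kappa$, then $\hm(E)\leq V\leq Cs$ and we are done. Otherwise Lemma~\ref{le:split} contradicts $x\in E$. Hence
\[
\hm(E)\leq\frac{2C_1V}{\lambda}=\frac{2C_1C_2}{\beta}\,s.\qedhere
\]
\end{proof}

\section{A consequence of the Colding-Naber estimate}\label{se:conn}

We return to $\Lambda$-spaces of diameter at most $D$. A set of volume $Cs$ could a priori cut such a space into two large pieces. We show that the set in Theorem~\ref{th:B} does not.

\begin{lemma}\label{le:along}
For every $\delta>0$ there is $\tau=\tau(n,\Lambda,D,\delta)\in(0,1/4)$ such that for every unit speed geodesic $\gamma:[0,2a]\to X$ and every $s\leq1$,
\[
|\theta(\gamma(t),s)-\theta(\gamma(a),s)|<\delta\qquad\text{whenever }|t-a|\leq\tau a.
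\]
\end{lemma}

\begin{proof}
Rescale $\gamma$ to unit length, which replaces $\Lambda$ by a number at most $\Lambda D^2$. By (R6) and (R5) there is $\tau_1\in(0,1/4)$ such that the inequality holds when $s\leq\tau_1a$ and $|t-a|\leq\tau_1a$. If $s>\tau_1a$, then \eqref{eq:liptheta} bounds the difference by $C\tau/\tau_1$. Choose $\tau\leq\tau_1$ small.
\end{proof}

\begin{lemma}\label{le:conn}
Let $\delta\in(0,1/2)$ and $s\leq1$. Suppose that $G=\{\theta(\cdot,s)>1-2\delta\}$ is the disjoint union of open sets $G_+$ and $G_-$. Then $\hm(X\setminus G_\sigma)\leq Cs$ for one of the two signs $\sigma$.
\end{lemma}

\begin{proof}
The set $E=\{\theta(\cdot,s)<1-\delta\}$ contains $X\setminus G$, and $\hm(E)\leq Cs$ by Theorem~\ref{th:B}. Let $m=\hm/\hm(X)$ and $b=m(G_+)$. It suffices to show that
\begin{equation}\label{eq:min}
\min(b,1-b)\leq C\,m(E).
\end{equation}
We may assume $0<b<1$. Applying (R7) to $1_{G_+}-b$, we find a needle with $m_q(G_+)=b$ and $m_q(E)\leq m(E)$. Identify it by arclength with $[0,\ell]$.

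Let $t_1$ be the largest point of $[0,\ell/2]\setminus G$, or $0$ if there is none. Let $t_2$ be the smallest point of $[\ell/2,\ell]\setminus G$, or $\ell$ if there is none. If $t_1>0$, Lemma~\ref{le:along} applied to $[0,2t_1]$ shows that $[(1-\tau)t_1,(1+\tau)t_1]\subset E$. Since $m_q$ is doubling, $m_q([0,t_1])\leq Cm_q(E)$. In the same way $m_q([t_2,\ell])\leq Cm_q(E)$.

The interval $(t_1,t_2)$ lies in $G$, so it is either contained in $G_+$ or disjoint from it. In the first case $1-b\leq Cm_q(E)$, and in the second $b\leq Cm_q(E)$. This proves \eqref{eq:min}.
\end{proof}

\section{Proof of the main theorem}\label{se:main}

We deduce Theorem~\ref{th:A} from a statement about arbitrary embeddings.

\begin{theorem}\label{th:text}
Let $(X,T),(Y,S)\in\cO(n,\Lambda,D)$ be isometrically embedded in $Z$, and let $V=\max(\hm(X),\hm(Y))$. Then:
\begin{enumerate}[(i)]
\item for every $\epsilon>d_H(X,Y)$ there are a sign $\sigma$ and integral currents $U,Q$ with
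\[
T-\sigma S=U+\partial Q,\qquad\mass(U)\leq C\epsilon,\qquad\mass(Q)\leq CV\epsilon;
\]
\item $d_F(T,S)\geq cV^2\min(d_H(X,Y),D)^{n+1}$;
\item $\mass(\partial T)\leq C$.
\end{enumerate}
\end{theorem}

Let us first derive Theorem~\ref{th:A}. Its two inequalities follow from (i) and (ii) by taking the infimum over embeddings and signs, since $d_{GH}(X,Y)\leq\min(d_H(X,Y),D)$. They imply the assertions about the map $(X,T)\mapsto X$.

For compactness, take a sequence $(X_i,T_i)$ with $\hm(X_i)\geq v$. By (R5), after passing to a subsequence and embedding in $Z$, the $X_i$ converge in $d_H$ to a $\Lambda$-space $X$, and their Hausdorff measures converge weakly. By (iii) and the compactness and closure theorems of \cite{AK}, a further subsequence of the $T_i$ converges weakly to some $T\in I_n(X)$. Lower semicontinuity of mass gives $\|T\|\leq\hm$.

At a regular point $x\in X$, Lemma~\ref{le:chart} and \eqref{eq:test} give $|T_i(\zeta\,d\Phi)|=c_nr^n$ for each small $r$ and all large $i$. Passing to the limit, $\|T\|(B_{3r}(x))\geq cr^n$. The multiplicity of $T$ is thus nonzero a.e., so $\|T\|=\hm$ by (R3). If $\theta_X(x,0+)>1/2$, then by (R5) and \eqref{eq:liptheta} a fixed neighborhood of $x$ misses $\spt\partial T_i$ for large $i$, and so it misses $\spt\partial T$. Hence $(X,T)\in\cO(n,\Lambda,D)$. By (i), a subsequence converges in the intrinsic flat distance to $(X,T)$ or to $(X,-T)$.

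\begin{proof}[Proof of Theorem~\ref{th:text}]
Fix $\delta\leq1/120$ as in Lemma~\ref{le:chart}. By (R5) we may take it so small that
\begin{equation}\label{eq:transfer}
|\theta_X(x,s)-\theta_Y(y,s)|\leq1/4
\end{equation}
whenever $s\leq1$, $d_H(X,Y)\leq\delta s$ and $d(x,y)\leq\delta s$.

We begin with (i). Put $s=\epsilon/\delta$ and $r=s/30$, so that $\epsilon\leq r/4$. If $s>\delta$, take $\sigma=1$, $U=T-S$ and $Q=0$. Assume now that $s\leq\delta$, and let $G=\{\theta_X(\cdot,s)>1-2\delta\}$.

At each $x\in G$, Lemma~\ref{le:chart} gives a tame $(\eta,r)$-chart $\Phi_x$ for $X\cup Y$ in which both $T$ and $S$ have degree $\pm1$. By Lemma~\ref{le:change}, the ratio $\deg(T,\Phi_x)/\deg(S,\Phi_x)$ is locally constant. It therefore splits $G$ into open sets $G_+$ and $G_-$. By Lemma~\ref{le:conn} there is a sign $\sigma$ with
\begin{equation}\label{eq:badX}
\|T\|(X\setminus G_\sigma)\leq Cs.
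\end{equation}

We claim that also
\begin{equation}\label{eq:badY}
\|S\|(\{d(\cdot,G_\sigma)\geq r\})\leq Cs.
\end{equation}
By Theorem~\ref{th:B} for $Y$, we need only consider the set $Y'$ of points $y\in Y$ with $d(y,G_\sigma)\geq r$ and $\theta_Y(y,s)\geq1/2$. Let $y_1,\dots,y_N$ be a maximal $r$-separated subset of $Y'$, and choose $x_j\in X$ within $\epsilon$ of $y_j$. The sets $X\cap B_{r/4}(x_j)$ are disjoint and miss $G_\sigma$. Each has measure at least $cr^n$, by \eqref{eq:transfer} and (R1). So \eqref{eq:badX} gives $Nr^n\leq Cs$. Hence $\hm(Y')\leq CNr^n\leq Cs$, which proves \eqref{eq:badY}.

The current $T-\sigma S$ has degree zero in each chart $\Phi_x$ with $x\in G_\sigma$. Lemma~\ref{le:deform}, together with \eqref{eq:badX} and \eqref{eq:badY}, now gives (i).

For (ii), we first show that if $p\in X$, $0<\rho\leq D$ and $\mu=\|T\|(B_\rho(p))$, then
\begin{equation}\label{eq:local}
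\mu\leq C\|S\|(B_{2\rho}(p))+C\,\frac{\rho^{n-1}}{\mu}\,d_F(T,S).
\end{equation}
This time put $s=c_0\mu\rho^{1-n}$ and $r=s/30$. For small $c_0$ we have $s\leq\min(\rho,\delta)$, and Theorem~\ref{th:B} shows that $\theta_X(\cdot,s)\geq1-\delta$ on a subset of $X\cap B_\rho(p)$ of measure at least $\mu/2$. A maximal $6r$-separated set $\{x_j\}$ in this subset has at least $c\mu r^{-n}$ points.

Let $T=S+U+\partial Q$. Apply Lemma~\ref{le:chart} at $x_j$ with both spaces equal to $X$, and evaluate this identity on the form $\zeta\,d\Phi$ of \eqref{eq:test}. Since $\zeta$ is $C/r$-Lipschitz and vanishes outside $B_{3r}(x_j)$,
\[
c_nr^n\leq C\big(\|S\|+\|U\|+r^{-1}\|Q\|\big)(B_{3r}(x_j)).
\]
These balls are disjoint and lie in $B_{2\rho}(p)$. Summing over $j$ and using $r\leq1$ gives \eqref{eq:local}. The same inequality holds with the two spaces interchanged.

Let $h=\min(d_H(X,Y),D)$. We may assume that $h>0$ and $V=\hm(X)$. With $\rho=D$, \eqref{eq:local} shows that either $d_F(T,S)\geq cV^2$, in which case we are done, or $\hm(Y)\geq cV$. In the second case both volumes are at least $cV$. One of the two spaces contains a point $p$ such that $B_h(p)$ misses the other. Apply \eqref{eq:local} at $p$ with $\rho=h/2$. By (R1) we have $\mu\geq cV\rho^n$, and so
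\[
d_F(T,S)\geq c\mu^2\rho^{1-n}\geq cV^2h^{n+1}.
\]

Finally we prove (iii). Let $\Sigma=\spt\partial T$, which we may assume nonempty. On $\Sigma$ we have $\theta(\cdot,s)\leq1/2$ for all $s$. By \eqref{eq:liptheta}, $\theta(\cdot,s)<3/4$ within distance $cs$ of $\Sigma$ when $s\leq1$. So Theorem~\ref{th:B} gives $\|T\|(\{d(\cdot,\Sigma)\leq t\})\leq Ct$ for small $t$. By slicing there are $t_k\to0$ such that the currents $T\llcorner\{d(\cdot,\Sigma)>t_k\}$ have boundary mass at most $C$. They converge to $T$ in mass, and (iii) follows by lower semicontinuity.
\end{proof}

We close by showing that the exponents in Theorem~\ref{th:A} are optimal. In the examples $\Lambda=0$ and $t>0$ is small.

\begin{remark}[The linear upper bound]\label{re:one}
Let $X=(\R/(1+t)\mathbb{Z})^n$ and $Y=(\R/\mathbb{Z})^n$, so that $d_{GH}(X,Y)\leq Ct$. Embed them isometrically in $Z$ in any way. Take a $C$-Lipschitz partition of unity $\{\chi_j\}$ on $X$, subordinate to at most $C$ balls of radius $1/8$. Extend the $\chi_j$ to nonnegative $C$-Lipschitz functions on $Z$ and divide them by $\max(1,\sum\chi_j)$. Extend positively oriented Euclidean coordinates on the balls to maps $\pi_j:Z\to\R^n$ with $1$-Lipschitz components.

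For $\omega=\sum\chi_j\,d\pi_j$ we have $T(\omega)=(1+t)^n$ and $|S(\omega)|\leq1$. Also $|(T\mp S)(\omega)|\leq Cd_F(T,\pm S)$. Hence $\dF\geq ct$.
\end{remark}

\begin{remark}[The exponent $n+1$]\label{re:two}
Let $X$ be the double of the cube $K=[0,1]^n$, and $Y$ the double of the truncated cube
\[
K_t=\Big\{x\in K\ \Big|\ \sum_i|x_i-\tfrac12|\leq\tfrac n2-t\Big\}.
\]
For $x,y\in K_t$ in opposite sheets, the distance is the minimum of $|x-z|+|z-y|$ over $z$ in $\partial K$, respectively in $\partial K_t$. In particular $d_Y\leq d_X$.

The two distances agree on points at distance at least $4t$ from all vertices of $K$. Indeed, a path through the new face near the vertex $0$ has length at least $|x|+|y|-2t$. On the other hand, reflecting in the face $\{z_i=0\}$ for which $x_iy_i$ is smallest gives
\[
d_X(x,y)\leq\sqrt{|x|^2+|y|^2}\leq|x|+|y|-\tfrac12\min(|x|,|y|)\leq|x|+|y|-2t.
\]
Glue $X$ and $Y$ along this common subset and embed the result in $Z$. With matching orientations, $T-S$ is a sum of $2^n$ cycles, each of mass at most $Ct^n$ and diameter at most $Ct$. Contracting each to a point and using \eqref{eq:hom} gives $\dF\leq Ct^{n+1}$.

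Any $x,y\in K_t$ satisfy $|x_i-y_i|\leq1-2t/n$ for some $i$. Changing sheets, if necessary, through one of the two faces orthogonal to another coordinate axis, we find $\diam(Y)^2\leq n-2t/n$. Since $\diam(X)^2\geq n$, it follows that $d_{GH}(X,Y)\geq ct$.

Both spaces are noncollapsed limits of smooth convex hypersurfaces in $\R^{n+1}$. By the upper bound in Theorem~\ref{th:A}, the same estimates hold for sufficiently close smooth approximations.
\end{remark}

\begin{remark}[The power of the volume]\label{re:three}
Let $X=(\R/\mathbb{Z})^{n-1}\times\R/t\mathbb{Z}$ and $Y=(\R/2\mathbb{Z})^{n-1}\times\R/t\mathbb{Z}$. Then $V=2^{n-1}t$ and $d_{GH}(X,Y)\geq c$. Each of these spaces is the isometrically embedded boundary of the product of a torus with a round hemisphere whose equator has length $t$. Thus $\dF\leq Ct^2\leq CV^2$.
\end{remark}

\end{document}
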